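\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\KKo}{\mathrm{KK}^{G}_{0}}
\newcommand{\kko}{\mathrm{kk}^{G}_{0}}
\newcommand{\KKs}{\mathrm{KK}^{G}_{\mathrm{sep}}}
\newcommand{\kks}{\mathrm{kk}^{G}_{\mathrm{sep}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\ho}{\mathrm{ho}}
\newcommand{\id}{\mathrm{id}}
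\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\title{A short construction of the stable $\infty$-category of
equivariant $\mathrm{KK}$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke, Engel and Land showed that inverting the $\mathrm{KK}^G$-equivalences
between separable $G$-$C^*$-algebras produces a stable $\infty$-category whose
homotopy category is Kasparov's triangulated category. We give a short proof of
this theorem, including the universal property, countable colimits and tensor
products. We kill all maps to $\mathrm{KK}^G$-contractible algebras by iterated
mapping cones. The Yoneda lemma then exhibits the mapping spaces of the
localization as retracts of filtered colimits of spaces of $*$-homomorphisms,
and stability follows. The argument uses no fibration category, model structure
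or calculus of fractions.
\end{abstract}

\tableofcontents

\section{Introduction and statements}

\subsection{The localization and its universal property}

Let $G$ be a second countable locally compact group, for instance a countable
discrete one. We write $\cA$ for the category of separable, possibly non-unital
$G$-$C^*$-algebras and equivariant $*$-homomorphisms. Kasparov's groups
$K\!K^G(A,B)$ \cite{Kas} are the morphism groups of an additive category $\KKo$
with the same objects, and there is a canonical functor $\kko\colon\cA\to\KKo$.
Meyer and Nest \cite{MN} equipped $\KKo$ with a triangulation. Let $W$ be the
class of morphisms of $\cA$ which become invertible in $\KKo$.

\begin{ddd}[{\cite{LN,BEL}}]
We denote by $\kks\colon\cA\to\KKs:=\cA[W^{-1}]$ the Dwyer--Kan localization
at $W$.
\end{ddd}

This means that for every $\infty$-category $\cD$ the restriction functor
\begin{equation}\label{eq:loc}
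\Fun(\KKs,\cD)\longrightarrow\Fun(\cA,\cD)
\end{equation}
is fully faithful, and that its essential image consists of the functors which
invert $W$. We take a model of $\KKs$ with the same objects as $\cA$. It is
essentially small because $\cA$ is. The functor $\kko$ induces a functor
$\ho\colon h\KKs\to\KKo$ on the homotopy category. The main theorem of
\cite{BEL} is as follows.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item\label{main:stable} $\KKs$ is a stable $\infty$-category.
\item\label{main:ho} The functor $\ho\colon h\KKs\to\KKo$ is an equivalence of
triangulated categories.
\end{enumerate}
\end{theorem}

The two assertions are proved in Sections \ref{sec:stable} and
\ref{sec:univ}, respectively.

The accompanying results need some terminology. An extension
$0\to J\to A\to B\to0$ in $\cA$ is \emph{semisplit} if it has an equivariant
completely positive contractive section, and \emph{split} if it has a section in
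$\cA$. A functor $F$ on $\cA$ is called
\begin{itemize}
\item \emph{reduced} if $F(0)$ is a zero object;
\item \emph{homotopy invariant} if it inverts the inclusions
$A\to C([0,1],A)$ of the constant functions;
\item \emph{$\mathbb K^G$-stable} if it inverts $A\otimes K(H)\to A\otimes K(H')$
for all equivariant isometries $H\to H'$ between non-zero separable $G$-Hilbert
spaces;
\item \emph{split exact} (for an additive target) if
$F(J)\oplus F(B)\to F(A)$ is an equivalence for every split extension with a
chosen section;
\item \emph{semiexact} (for a stable target) if it is reduced and takes
semisplit extensions to fibre sequences.
\end{itemize}
A fibre sequence with a section splits, so semiexact functors are split exact.
Admissible diagrams in the sense of \cite{MN} are recalled in
Section \ref{sec:colim}.

\begin{theorem}\label{thm:prop}\mbox{}
\begin{enumerate}
\item\label{prop:basic} The functor $\kks$ is reduced, homotopy invariant,
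$\mathbb K^G$-stable and semiexact.
\item\label{prop:sums} $\KKs$ has countable colimits and is idempotent complete,
and $\kks$ takes countable direct sums to coproducts.
\item\label{prop:adm} $\kks$ preserves the colimit of every admissible diagram
$\nat\to\cA$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:univ}
The functor \eqref{eq:loc} restricts to an equivalence
\begin{enumerate}
\item\label{univ:stable} from the exact functors to the reduced,
$\mathbb K^G$-stable and semiexact functors, if $\cD$ is stable;
\item\label{univ:add} from the functors preserving finite sums to the reduced,
$\mathbb K^G$-stable and split exact functors, if $\cD$ is additive.
\end{enumerate}
\end{theorem}

\begin{prop}\label{prop:tensor}
Each of the tensor products $\otimes_{\min}$ and $\otimes_{\max}$ induces a
symmetric monoidal structure on $\KKs$ for which $\kks$ is symmetric monoidal.
The induced tensor product is exact and preserves countable colimits in each
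variable.
\end{prop}

For countable $G$ these statements are \cite[Thms.\ 1.3--1.5, Prop.\ 1.7]{BEL}
and the additive variant from \cite[Sec.\ 2]{BEL}. We prove all of them. The
extensions to non-separable algebras and to $C^*$-categories, which \cite{BEL}
builds on these results, are not revisited here.

\subsection{Earlier proofs and the present one}

The central difficulty is to show that $\KKs$ has finite limits and to compute
them. The proof in \cite{BEL} follows Land and Nikolaus \cite{LN} and Uuye
\cite{Uuy}. It makes $\cA$ a category of fibrant objects and then invokes the
general theory of localizations of such categories \cite[Sec.\ 7.5]{Cis}. A
separate argument with Meyer's equivariant Cuntz picture \cite{Mey} identifies
the homotopy category. Bunke \cite{Bun} instead passes through a sequence of
localizations, keeping track of finite limits at each stage. His construction has
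the merit, which ours lacks, of not presupposing Kasparov's theory. Datta
\cite{Dat} carries it out for Real algebras and locally compact groups. A third
approach is to construct a model structure on a larger category of algebras
\cite{BJM,DJ}.

We localize once, and we use no theorem about limits or mapping spaces in
localizations. A retract of a cartesian square is cartesian. It is therefore
enough to exhibit each corepresentable functor on $\KKs$ as a \emph{retract} of a
functor which visibly preserves homotopy pullbacks of algebras. We write down
such a functor using mapping cones (Lemma \ref{lem:res}), and the Yoneda lemma
supplies the retraction (Proposition \ref{prop:key}). Once stability is known,
the comparison with $\KKo$ is a comparison of two universal properties.

Several ingredients have precedents. Lemma \ref{lem:res} is a small object
argument, and projective systems of $C^*$-algebras serve as resolutions already
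in \cite{BJM}. Proposition \ref{prop:key} is a weak form, proved directly, of the
formulas which express mapping spaces in a localization as colimits over a
resolution; see \cite[Thm.\ 7.2.8]{Cis}, \cite[Thm.\ I.3.3]{NS} and the derived
mapping space lemma of Arakawa, Carranza and Kapulkin \cite{ACK}. The use of the
Toeplitz extension is due to Cuntz \cite{Cun}. It occurs in \cite{Bun} as well,
as does the identification of the homotopy category by universal properties. The
arguments in Section \ref{sec:colim} for coproducts and tensor products are
essentially those of \cite{BEL}.

\section{Classical results on equivariant $\mathrm{KK}$-theory}\label{sec:input}

From now on we abbreviate $\kks\colon\cA\to\KKs$ to $\ell\colon\cA\to\cL$. An
algebra is called \emph{null} if it is a zero object of $\KKo$. For
$f\colon A\to B$ in $\cA$ put
\begin{align*}
SB&:=C_0((0,1),B)\,,&
Z_f&:=\{(a,\gamma)\in A\oplus C([0,1],B)\mid\gamma(1)=f(a)\}\,,\\
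PB&:=C_0((0,1],B)\,,&
C_f&:=\{(a,\gamma)\in Z_f\mid\gamma(0)=0\}\,.
\end{align*}
The algebra $PB$ is contractible. The map $f$ is the composite of the homotopy
equivalence $A\to Z_f$ given by constant paths and the map $q_f\colon Z_f\to B$,
$(a,\gamma)\mapsto\gamma(0)$. The extension
\begin{equation}\label{eq:cyl}
0\to C_f\to Z_f\xrightarrow{q_f}B\to0
\end{equation}
is semisplit, with section $b\mapsto(0,\,t\mapsto(1-t)b)$. We also have two
pullback squares
\begin{equation}\label{eq:cone}
\begin{tikzcd}
SB\ar[r]\ar[d]&C_f\ar[r]\ar[d]&PB\ar[d,"\ev_1"]\\
0\ar[r]&A\ar[r,"f"]&B\,.
\end{tikzcd}
\end{equation}

We quote five results. They all concern ordinary categories, and each of them, or
a close variant, is also an input to \cite{BEL}.

\begin{description}
\item[(K1) Triangulation {\cite[Sec.\ 2.1]{MN}}.]
The functor $S$ induces an autoequivalence of $\KKo$. With translation $S^{-1}$,
the diagrams isomorphic to some $SB\to C_f\to A\to B$ are the exact triangles of
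a triangulation. Countable $C^*$-direct sums are coproducts in $\KKo$
\cite[Thm.\ 2.9]{Kas}.

\item[(K2) Excision {\cite{CS}, \cite[Sec.\ 2.3]{MN}}.]
For a semisplit extension $0\to J\to A\xrightarrow{p}B\to0$, the map
$J\to C_p$, $x\mapsto(x,0)$, lies in $W$.

\item[(K3) Thomsen's theorem {\cite{Tho}, \cite[Thm.\ 6.6]{Mey}}.]
The functor $\kko$ is homotopy invariant, $\mathbb K^G$-stable and split exact.
Every functor with these properties from $\cA$ to an additive category equals
$\Phi\circ\kko$ for a unique additive functor $\Phi$.

\item[(K4) Bott periodicity {\cite[Sec.\ 4]{Cun}}.]
In the reduced Toeplitz extension
$0\to K(\ell^2)\to\cT_0\xrightarrow{\sigma}C_0((0,1))\to0$, which is semisplit,
the algebra $\cT_0$ is zero in non-equivariant $\mathrm{KK}$-theory.

\item[(K5) Higson's theorem {\cite{Hig}, \cite[Thm.\ 3.35]{CMR}}.]
A split exact functor from separable $C^*$-algebras to abelian groups which
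inverts the corner embeddings $D\to D\otimes K(\ell^2)$ is homotopy invariant.
\end{description}

By (K1), the functor $S$ preserves $W$ and null algebras, and for
$f\colon A\to B$ we have
\begin{equation}\label{eq:null}
\begin{gathered}
f\in W\iff C_f\text{ is null}\,,\\
(C_f\to A)\in W\iff B\text{ is null}\,,\qquad
(SB\to C_f)\in W\iff A\text{ is null}\,.
\end{gathered}
\end{equation}
Only (K5) is not needed for Theorem \ref{thm:main}. It serves to keep homotopy
invariance out of the hypotheses of Theorem \ref{thm:univ}.

\section{Finite limits and stability}\label{sec:stable}

Since $S$ preserves $W$, there is a functor $\bar S\colon\cL\to\cL$ with
$\bar S\ell\simeq\ell S$.

\begin{lem}\label{lem:bott}
The functor $\bar S$ is an equivalence.
\end{lem}

\begin{proof}
For $B$ in $\cA$ the functor $D\mapsto\kko(D\otimes_{\max}B)$ descends to an
additive functor on the non-equivariant Kasparov category, by (K3) for the
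trivial group. Hence $\cT_0\otimes B$ is null by (K4). Consider the natural maps
\[
B\longrightarrow K(\ell^2)\otimes B\longrightarrow C_{\sigma\otimes\id_B}
\longleftarrow S^2B\,.
\]
They lie in $W$ by $\mathbb K^G$-stability, (K2) and \eqref{eq:null},
respectively. So $\ell\simeq\bar S^2\ell$, and therefore $\id_\cL\simeq\bar S^2$.
\end{proof}

\begin{lem}\label{lem:res}
For every $E$ in $\cA$ there are a directed poset $I$ with least element $0$ and
a functor $I^{\op}\to\cA$, $i\mapsto E_i$, with $E_0=E$ and the following
properties.
\begin{enumerate}
\item\label{res:W} All structure maps $w_i\colon E_i\to E_0$ lie in $W$.
\item\label{res:kill} For every morphism $g\colon E_i\to N$ with $N$ null there
is $j\ge i$ such that the composite $E_j\to E_i\to N$ is homotopic to zero.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a set of representatives for the isomorphism classes of null algebras. Start
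with $I_0:=\{0\}$ and $E_0:=E$, and suppose that $(E_i)_{i\in I_n}$ is given. Let
$I_{n+1}$ be the set of pairs $(j,F)$, where $j\in I_n$ and $F$ is a finite set
of triples $(i,N,g)$ consisting of an index $i\le j$, a representative $N$, and a
morphism $g\colon E_i\to N$. With the componentwise order this set is directed.
Define $E_{(j,F)}$ as the mapping cone of
\[
E_j\longrightarrow\bigoplus_{(i,N,g)\in F}N\,,
\]
where the components are the composites $E_j\to E_i\xrightarrow{g}N$. The
structure maps of the old system and the projections between these finite sums
make $(j,F)\mapsto E_{(j,F)}$ a functor on $I_{n+1}^{\op}$. It extends the old
system along the inclusion $j\mapsto(j,\emptyset)$.

The map $E_{(j,F)}\to E_j$ lies in $W$ by \eqref{eq:null}. For $F=\{(i,N,g)\}$
the composite $E_{(i,F)}\to E_i\to N$ factors through $PN$, so it is homotopic to
zero. Thus $I:=\bigcup_nI_n$ has both properties.
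\end{proof}

Let $\uHom(D,B)$ be the singular complex of $\Hom_\cA(D,B)$ with the point-norm
topology, pointed by the zero map. Its $n$-simplices are the morphisms
$D\to C(\Delta^n,B)$. We call $p$ a \emph{fibration} if $\uHom(D,p)$ is a Kan
fibration for all $D$. The functor $\uHom(D,-)$ preserves pullbacks, and it takes
the maps
\[
\ev_1\colon PB\to B\,,\qquad q_f\colon Z_f\to B\,,\qquad
(\ev_0,\ev_1)\colon C([0,1],B)\to B\oplus B
\]
to the usual path fibrations. So these maps and their pullbacks are fibrations.

The next proposition is the main step.

\begin{prop}\label{prop:key}
Let $A$ be in $\cA$, and let $(E_i)_{i\in I}$ be a system as in
Lemma \ref{lem:res} for $E=SA$. Define functors $\cA\to\Spc$ by
\[
M(B):=\colim_{i\in I}\uHom(E_i,SB)\,,\qquad
R(B):=\Map_\cL(\ell SA,\ell SB)\simeq\Map_\cL(\ell A,\ell B)\,.
\]
\begin{enumerate}
\item\label{key:M} $M$ takes pullbacks along fibrations to cartesian squares and
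inverts $W$.
\item\label{key:rho} There is a natural transformation $\rho\colon M\to R$ which
sends $g\colon E_i\to SB$ to $\ell(g)\circ\ell(w_i)^{-1}$.
\item\label{key:sec} The transformation $\rho$ has a section.
\end{enumerate}
\end{prop}

\begin{proof}
Put $X(B):=\colim_{i}\uHom(E_i,B)$, so that $M=X\circ S$.

\ref{key:M}. Filtered colimits of spaces commute with finite limits. Hence $X$
takes pullbacks along fibrations to cartesian squares. It also takes contractible
algebras to contractible spaces. Diagram \eqref{eq:cone} therefore shows that
$M\simeq\Omega X$, which gives the first claim, and that $X(C_f)$ is the fibre of
$X(f)$ over the base point. If $N$ is null, then so is $S^nN$, and
Lemma \ref{lem:res}.\ref{res:kill} gives
\[
\pi_nX(N)\cong\pi_0X(S^nN)=*\qquad\text{for all }n\ge0\,.
\]
For $f$ in $W$ the cone $C_f$ is null, so this fibre of $X(f)$ is contractible.
Consequently $M(f)\simeq\Omega X(f)$ is an equivalence.

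\ref{key:rho}. A simplicial set is the colimit in $\Spc$ of its sets of
simplices. Applying $\ell$ to morphisms thus gives a map in $\Fun(\cA,\Spc)$
\[
X\simeq\colim_{(i,[n])\in I\times\Delta^{\op}}\Hom_\cA\big(E_i,C(\Delta^n,-)\big)
\longrightarrow
\colim_{(i,[n])\in I\times\Delta^{\op}}\Map_\cL\big(\ell E_i,\ell C(\Delta^n,-)\big)\,.
\]
All transition maps in the diagram on the right are equivalences, by
Lemma \ref{lem:res}.\ref{res:W} and the homotopy invariance of $\kko$. The index
category has the initial object $(0,[0])$, so it is weakly contractible. The
colimit on the right is therefore the term $\Map_\cL(\ell SA,\ell-)$ belonging to
$(0,[0])$. Precomposition with $S$ yields $\rho$.

\ref{key:sec}. Both $M$ and $R$ invert $W$. By \eqref{eq:loc} we may regard them
as functors on $\cL$, and $\rho$ as a transformation between these. By
Lemma \ref{lem:bott}, the functor $R$ on $\cL$ is corepresented by $\ell A$, with
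universal element $\id_{\ell SA}\in R(A)$. This element is the image under $\rho$
of the point $\id_{SA}\in M(A)$. By the Yoneda lemma that point determines a
transformation $s\colon R\to M$. Since $\rho\circ s$ fixes the universal element,
we have $\rho\circ s\simeq\id_R$.
\end{proof}

\begin{kor}\label{kor:lim}\mbox{}
\begin{enumerate}
\item\label{lim:zero} $\ell(0)$ is a zero object of $\cL$.
\item\label{lim:pb} $\ell$ takes pullbacks along fibrations to cartesian squares.
\item\label{lim:lift} Every morphism and every cospan in $\cL$ is equivalent to
the image of one in $\cA$.
\end{enumerate}
\end{kor}

\begin{proof}
By Proposition \ref{prop:key}, each functor $\Map_\cL(\ell A,\ell-)$ is a retract
of a functor $M$ as above. Retracts of cartesian squares are cartesian, which
proves \ref{lim:pb}. Since $M(0)=*$, the object $\ell(0)$ is terminal. For $A=0$
the system with $I=\{0\}$ has the properties of Lemma \ref{lem:res}, and then $M$
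is constant with value $*$. So $\ell(0)$ is also initial.

By Lemma \ref{lem:bott}, a cospan in $\cL$ is equivalent to one of the form
$\ell SA\to\ell SB\leftarrow\ell SA'$. As $\rho$ is surjective on components, its
legs are homotopic to $\ell(g)\ell(w)^{-1}$ and $\ell(g')\ell(w')^{-1}$ with
$w,w'$ in $W$. The cospan is then equivalent to the image of the cospan $(g,g')$.
The same argument applies to a single morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.\ref{main:stable}]
Every cospan in $\cL$ comes from a cospan $(g,g')$ in $\cA$, and we may replace
$g'$ by the fibration $q_{g'}$. By Corollary \ref{kor:lim} the $\infty$-category
$\cL$ is therefore pointed and has pullbacks, hence all finite limits. The outer
rectangle of \eqref{eq:cone} gives a natural equivalence $\ell S\simeq\Omega\ell$,
and thus an equivalence
\begin{equation}\label{eq:loop}
\bar S\simeq\Omega\,.
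\end{equation}
So $\Omega$ is an equivalence by Lemma \ref{lem:bott}, and $\cL$ is stable by
\cite[Cor.\ 1.4.2.27]{HA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}.\ref{prop:basic}]
The functor $\ell$ is reduced by Corollary \ref{kor:lim}. It is homotopy
invariant and $\mathbb K^G$-stable because the maps in question lie in $W$. A
semisplit extension $0\to J\to A\xrightarrow{p}B\to0$ maps to the extension
\eqref{eq:cyl} for $p$ by means of $J\to C_p$, $A\to Z_p$ and $\id_B$. These maps
lie in $W$, the first one by (K2). Since $q_p$ is a fibration, $\ell$ takes
\eqref{eq:cyl}, and hence the given extension, to a fibre sequence.
\end{proof}

\section{The homotopy category and the universal property}\label{sec:univ}

\begin{proof}[Proof of Theorem \ref{thm:main}.\ref{main:ho}]
The category $h\cL$ is additive because $\cL$ is stable. The functor
$\ell\colon\cA\to h\cL$ is homotopy invariant, $\mathbb K^G$-stable and split
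exact. So (K3) provides an additive functor $\Phi\colon\KKo\to h\cL$ with
$\Phi\circ\kko=\ell$. We then have
\[
(\Phi\circ\ho)\circ\ell=\ell\,,\qquad(\ho\circ\Phi)\circ\kko=\kko\,.
\]
The first equation gives $\Phi\circ\ho\cong\id$ by \eqref{eq:loc}. The functor
$\ho$ is additive, since both $\ell$ and $\kko$ take $A\oplus B$ to a sum. The
second equation therefore gives $\ho\circ\Phi=\id$ by the uniqueness in (K3).

By \eqref{eq:loop} the equivalence $\ho$ intertwines the inverse translation
functors $\Omega$ and $S$. Now $\ell$ takes both squares of \eqref{eq:cone} to
cartesian squares, and the outer rectangle is the one defining \eqref{eq:loop}.
By the definition of the triangulation of $h\cL$ \cite[Def.\ 1.1.2.11]{HA}, this
says that
\[
\Omega\ell B\simeq\ell SB\longrightarrow\ell C_f\longrightarrow\ell A
\xrightarrow{\ell(f)}\ell B
\]
is an exact triangle. By Corollary \ref{kor:lim}.\ref{lim:lift}, every exact
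triangle of $h\cL$ is isomorphic to one of these. In view of (K1), the
equivalence $\ho$ matches the two classes of exact triangles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
By Theorem \ref{thm:prop}.\ref{prop:basic}, restriction along $\ell$ takes values
in the stated subcategories. It is fully faithful by \eqref{eq:loc}, so we have
to prove essential surjectivity.

Let $\cD$ be additive, and let $F\colon\cA\to\cD$ be reduced,
$\mathbb K^G$-stable and split exact. For $A$ in $\cA$ and $Y$ in $\cD$, apply
(K5) to the functor
\[
D\longmapsto\Hom_{h\cD}\big(Y,F(D\otimes_{\max}A)\big)
\]
on algebras $D$ with trivial action (this reduction appears in \cite{Kan}). It
shows that $F$ is homotopy invariant. By (K3) the composite $\cA\to\cD\to h\cD$
factors through $\kko$. Hence $F$ inverts $W$, and $F\simeq\bar F\circ\ell$ for a
functor $\bar F\colon\cL\to\cD$. Both $F$ and $\ell$ are reduced and take
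$A\oplus B$ to a sum, so $\bar F$ preserves finite sums. This proves
Assertion \ref{univ:add}.

Suppose now that $\cD$ is stable and that $F$ is in addition semiexact. By
Corollary \ref{kor:lim}, every fibre sequence in $\cL$ is equivalent to the image
of an extension \eqref{eq:cyl}. This extension is semisplit, so $F$ takes it to a
fibre sequence. Thus $\bar F$ is exact, which proves Assertion \ref{univ:stable}.
\end{proof}

\section{Countable colimits and tensor products}\label{sec:colim}

\begin{proof}[Proof of Theorem \ref{thm:prop}.\ref{prop:sums}]
By (K1) and Theorem \ref{thm:main}, the object $\ell(\bigoplus_nA_n)$ is the
coproduct of the $\ell A_n$ in $h\cL$. It is also their coproduct in $\cL$,
because the mapping spaces of $\cL$ are loop spaces with
$\pi_m\Map_\cL(-,Y)\cong\Hom_{h\cL}(-,\Omega^mY)$. So $\cL$ has countable
coproducts and finite colimits, and hence countable colimits. These include the
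colimits which split idempotents \cite[Sec.\ 4.4.5]{HTT}.
\end{proof}

For a diagram $A_\bullet\colon\nat\to\cA$ put $D:=\bigoplus_nA_n$, and let
$\tau\colon D\to D$ be the shift given by the structure maps $A_n\to A_{n+1}$.
The mapping telescope is
\[
T(A_\bullet):=\{\gamma\in C([0,1],D)\mid\gamma(0)=\tau(\gamma(1))\}\,.
\]
Let $A_\infty$ be the colimit of $A_\bullet$ in $\cA$, and write
$\underline{A_\infty}$ for the constant diagram. The diagram $A_\bullet$ is
\emph{admissible} if the induced map
$T(A_\bullet)\to T(\underline{A_\infty})\cong SA_\infty$ lies in $W$
\cite[Def.\ 2.5]{MN}.

\begin{proof}[Proof of Theorem \ref{thm:prop}.\ref{prop:adm}]
We regard all objects as functors of $A_\bullet$, that is, we work in the stable
$\infty$-category $\Fun(\Fun(\nat,\cA),\cL)$. The telescope is the pullback of
the fibration $C([0,1],D)\to D\oplus D$ along $(\tau,\id)\colon D\to D\oplus D$,
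and $\ell$ takes this fibration to the diagonal of $\ell D$. By
Corollary \ref{kor:lim}, $\ell T(A_\bullet)$ is therefore the fibre of
$\id-\ell(\tau)$. On the other hand, $\ell D$ is the coproduct of the $\ell A_n$
and $\ell(\tau)$ is its shift map. So the cofibre of $\id-\ell(\tau)$ is
$\colim_n\ell A_n$. We obtain an equivalence
\[
\ell T(A_\bullet)\simeq\Omega\colim_n\ell A_n
\]
which is natural in $A_\bullet$. Applied to $A_\bullet\to\underline{A_\infty}$,
it shows that the canonical map $\colim_n\ell A_n\to\ell A_\infty$ is an
equivalence exactly when $A_\bullet$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tensor}]
Let $\otimes$ be either tensor product, and fix $A$ in $\cA$. The functor
$A\otimes-$ preserves semisplit extensions
\cite[Thm.\ 3.5.3 and Sec.\ 3.7]{BO}. Thus $\ell(A\otimes-)$ is reduced,
$\mathbb K^G$-stable and semiexact, and by Theorem \ref{thm:univ} it descends to
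an exact endofunctor of $\cL$. In particular $A\otimes-$ preserves $W$. The
localization of a symmetric monoidal category at a class which is closed under
tensoring with objects inherits a symmetric monoidal structure, and the
localization functor is symmetric monoidal \cite[Prop.\ 3.2.2]{Hin}. For this
structure $\ell A\otimes-$ is the exact functor just constructed. It preserves
countable coproducts by Theorem \ref{thm:prop}.\ref{prop:sums}, since
$A\otimes\bigoplus_nB_n\cong\bigoplus_n(A\otimes B_n)$. Hence it preserves all
countable colimits.
\end{proof}

\end{document}
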